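\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\etal}{\emph{et~al.}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Making triangulations Hamiltonian\\ with the optimal number of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\lfloor (n-8)/3\rfloor$ edge flips suffice to make any combinatorial triangulation on $n\ge 8$ vertices Hamiltonian. The best previous bound was $\lfloor (n-3)/2\rfloor$. The new bound is optimal for every $n$, and the flips can be performed simultaneously. As a consequence, the upper bound on the diameter of the flip graph drops from $5n-23$ to $(14n-76)/3$, and the largest flip distance to the canonical triangulation is $7n/3+O(1)$. We also prove that reaching a 4-connected triangulation takes exactly $\lfloor (3n-10)/5\rfloor$ flips in the worst case, for every $n\ge 6$, as conjectured by Bose, Jansens, van Renssen, Saumell and Verdonschot.
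\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{triangulation} is a simple plane graph in which every face is a triangle. If $xyp$ and $xyq$ are the two faces on an edge $xy$, we call $p$ and $q$ the \emph{wings} of $xy$. When the wings are not adjacent, we may \emph{flip} $xy$, which means replacing it by $pq$. The \emph{flip graph} has the triangulations on $n$ vertices as its nodes, up to isomorphism, and joins two of them when one flip turns one into the other. We recall only the results that we build on, and refer to Bose and Verdonschot~\cite{survey} for the history of the subject.

Wagner~\cite{wagner} proved that the flip graph is connected and Komuro~\cite{komuro} proved that its diameter is linear. Both proofs, and all later ones, pass through the \emph{canonical} triangulation, in which two vertices are adjacent to all others. Mori, Nakamoto and Ota~\cite{mori} showed that a Hamiltonian triangulation is at most $2n-10$ flips away from the canonical one. Since then, the leading term in the bound on the diameter has been determined by the number of flips needed to reach a Hamiltonian triangulation.

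One way to get there is to destroy all separating triangles, since 4-connected triangulations are Hamiltonian~\cite{whitney}. Bose, Jansens, van Renssen, Saumell and Verdonschot~\cite{bose} did this with $\lfloor(3n-9)/5\rfloor$ flips, which bounds the diameter by $5.2n-33.6$. They conjectured that $\lfloor(3n-10)/5\rfloor$ flips suffice, and asked whether Hamiltonicity is cheaper than 4-connectivity. Cardinal, Hoffmann, Kusters, T\'oth and Wettstein~\cite{cardinal} showed that it is. They reach a Hamiltonian triangulation with $\lfloor(n-3)/2\rfloor$ flips, and their bound of $5n-23$ on the diameter is the best one known to us. In the other direction, Aichholzer, Huemer and Krasser~\cite{aichholzer} found triangulations that are $(n-8)/3$ flips away from being Hamiltonian (see~\cite{cardinal} for the exact count), and Frati~\cite{frati} found triangulations at distance at least $7n/3-34$ from the canonical one.

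The number $(n-8)/3$ has appeared as an upper bound in two related problems, in both cases for a special class of triangulations. Chaplick \etal~\cite{chaplick} showed that Kleetopes have arc diagrams with at most this many biarcs. Fabrici \etal~\cite{fabrici} showed that essentially 4-connected triangulations have a cycle that misses at most this many vertices.

In Section~\ref{sec:ub} we prove that $\lfloor(n-8)/3\rfloor$ flips make every triangulation Hamiltonian. We derive the bound $(14n-76)/3$ on the diameter and an optimal bound for arc diagrams. A separate, short argument then settles the conjecture of Bose \etal{} Section~\ref{sec:lb} shows that both bounds on the number of flips are attained for every $n$. Section~\ref{sec:lemmas} proves the main technical lemma, and Section~\ref{sec:conc} discusses what remains open.

Our proof uses several known tools. Three-colourings of the edges were applied to flips in~\cite{simultaneous,cardinal}, and the idea of averaging over the three colours is taken from~\cite{cardinal}. Deleting one colour leaves a quadrangulation, in which we follow the equatorial line~\cite{fhko,ffno} of a 2-orientation~\cite{fraysseix}. We also use rectangular duals~\cite{kk}. The new part is a choice of 2-orientations whose equatorial lines cross few of the deleted edges.

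\section{Upper bound}
\label{sec:ub}

In this section we prove both upper bounds. The first relies on Lemma~\ref{lem:six}, whose proof is postponed to Section~\ref{sec:lemmas}.

Let $T$ be a triangulation with outer face $abc$. The vertices and edges of this face are \emph{outer}. All other vertices, edges and faces are \emph{inner}, and $k$ denotes the number of inner vertices. If $k\ge1$, the \emph{apex} of an outer edge is the third vertex of the inner face on that edge. A triangle is \emph{separating} if there are vertices both inside and outside it. The words inside and outside always exclude the triangle itself. A triangle together with its inside is again a triangulation, and we apply our definitions to it freely.

Let $D$ be a triangle with a vertex inside it. The \emph{block} of $D$ consists of $D$ and its inside, minus all vertices that lie inside smaller triangles. A block has no separating triangle, so it is $K_4$ or 4-connected. Every inner vertex, edge or face of $T$ is an inner vertex, edge or face of exactly one block, which we call its block. Every separating triangle is also an inner face of exactly one block.

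A \emph{route} is a sequence of distinct vertices in which every step either follows an edge or \emph{jumps} over an inner edge, from one of its wings to the other. We require that no two jumped edges lie on a common face. The \emph{cost} of a route is its number of jumps. Closed routes are defined in the same way.

\begin{lemma}
\label{lem:flips}
If $T$ has a closed route of cost $j$ through all vertices, then $T$ can be made Hamiltonian by at most $j$ flips. These can be performed simultaneously or in any order.
\end{lemma}
\begin{proof}
Take such a route of minimum cost, and consider a jump from $p$ to $q$ over $xy$. The vertices $p$ and $q$ are not adjacent, or we could follow the edge instead. The edge $xy$ is not a step of the route either: the route $p,q,\dots,x,y,\dots$ could be replaced by the cheaper route $p,x,\dots,q,y,\dots$. So each jumped edge can be flipped. These flips use disjoint pairs of faces and create distinct edges, and together they turn the route into a Hamiltonian cycle.
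\end{proof}

A \emph{tour} is a route that contains all inner vertices and whose two ends are outer vertices. It may or may not contain the third outer vertex. We will obtain tours from the following more flexible objects.

Let $s$ and $s'$ be distinct outer edges. A \emph{line from $s$ to $s'$} is a route that starts at the apex of $s$, runs through all inner vertices, and then takes one last step to an endpoint of $s'$. This step must be an edge from the apex of $s'$, or a jump over an inner edge of the inner face on $s'$. In both cases the last inner vertex is adjacent to the other endpoint of $s'$. We can therefore \emph{redirect} the line to that endpoint, after which its last step is an edge.

\begin{lemma}
\label{lem:close}
Let $s$ and $s'$ be distinct outer edges.
\begin{enumerate}
\item[(a)] If a line from $s$ to $s'$ has cost $j$, then any two outer vertices are joined by a tour of cost at most $j$ that avoids the third.
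\item[(b)] If this line jumps over an edge incident to an outer vertex, then there is a tour of cost at most $j-1$.
\item[(c)] Suppose that a route of cost $j$ starts at the apex of $s$, ends at an endpoint of $s'$, and has no other outer vertex. If it contains all inner vertices, except possibly the apex of the third outer edge, then there is a tour of cost $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We can order the two given vertices so that the first lies on $s$ and the second on $s'$. Put the first in front of the line, and redirect the line if it does not end at the second.

(b) Say that the jumped edge is incident to $b$, and apply the construction of (a) to $a$ and $c$. It keeps every jump over an edge incident to $b$. Indeed, if such a jump is the last step, then $b$ lies on $s'$ and the line already ends at the other endpoint. Now replace the jump by the two edges through $b$.

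(c) Say that $s$ and $s'$ meet in $a$. Put an endpoint of $s$ in front, so that exactly one end of the route is $a$. The other end is $b$ or $c$. If the apex of $bc$ is missing, continue from this end through the apex to the remaining outer vertex.
\end{proof}

We will find six lines of average cost at most $(k-1)/3$. To get the exact additive constant, we also need to know that some of this cost is spent next to the outer face. A \emph{gate} of an outer edge $s$ is an inner vertex $x$ that forms a triangle with $s$ and has at least two neighbours outside this triangle. For instance, the apex of $s$ is a gate if its degree is at least four. The gate has \emph{value} 2 if it is the apex of $s$ and both edges from $x$ to $s$ belong to separating triangles. Otherwise it has value 1.

Suppose that some outer edges have been given one gate each. The \emph{reduced cost} of a line from $s$ to $s'$ is its cost, minus one if it jumps over an edge from the gate of $s'$ to an endpoint of $s'$.

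\begin{lemma}
\label{lem:six}
Let $k\ge1$, and let the chosen gates have total value $g\ge 0$. There are six lines, one for each ordered pair of distinct outer edges, whose reduced costs add up to at most $2k-2-g$.
\end{lemma}

\noindent Choosing no gates and using Lemma~\ref{lem:close}(a), we get the following. It is trivial for $k=0$.

\begin{corollary}
\label{cor:pair}
Any two outer vertices are joined by a tour that avoids the third and has cost at most $\max\{0,\lfloor(k-1)/3\rfloor\}$.
\end{corollary}

\noindent If we are free to choose the ends and to use the third vertex, we can save one more jump.

\begin{lemma}
\label{lem:tour}
There is a tour of cost at most $\max\{0,(k-4)/3\}$.
\end{lemma}
\begin{proof}
We use induction on $k$. By Corollary~\ref{cor:pair} we may assume that $k\ge4$.

First suppose that an inner vertex $v$ is adjacent to $a$, $b$ and $c$. If the triangles $abv$, $bcv$ and $acv$ are all separating, use Corollary~\ref{cor:pair} to pass through them from $a$ to $b$, from $b$ to $v$, and from $v$ to $c$, respectively. They contain $k-1$ vertices in total, so the cost is at most $(k-4)/3$.

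Otherwise, say that $abv$ is a face and that $bcv$ and $acv$ contain $k_1\ge k_2$ vertices. Take a tour $P$ of $bcv$ by induction, and extend it through $acv$ by Corollary~\ref{cor:pair}, as follows. If $v$ is an end of $P$, go from $v$ to $a$. If $v$ lies on $P$ but is not an end, go from $c$ to $a$. If $v$ is not on $P$, go from $c$ to $v$ and then follow the edge to $a$. The cost is zero if $k_1\le3$, and at most $(k_1-4)/3+k_2/3<(k-4)/3$ otherwise.

From now on, no inner vertex is adjacent to all of $a$, $b$ and $c$. Let $d$, $e$ and $f$ be the apexes of $bc$, $ab$ and $ac$. They are distinct, and each is adjacent to exactly two outer vertices. If six integers add up to at most $2k-7$, then the smallest is at most $(k-4)/3$. It therefore suffices to apply Lemma~\ref{lem:six} with a bound of at most $2k-7$, possibly in a smaller triangulation, and to turn any line of reduced cost $j$ into a tour of $T$ of cost at most $j$.

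\head{Case 1.} \emph{The six edges from the apexes to the outer vertices all belong to separating triangles.} The apexes are gates of value 2, so Lemma~\ref{lem:six} gives the bound $2k-8$. Lemma~\ref{lem:close}(a) and (b) provide the tour.

\head{Case 2.} \emph{Exactly $i\ge2$ of the apexes have degree three.} Delete them to obtain $T'$. The inner neighbour of a deleted apex is adjacent to the same two outer vertices, so it is not one of $d,e,f$. If $i=2$, the remaining apex is therefore a gate in $T'$, and we choose it. Lemma~\ref{lem:six} for $T'$ gives a bound of at most $2(k-i)-2-(3-i)\le2k-7$.

Take a line from $s$ to $s'$ in $T'$. Only its last step can jump into a face on an outer edge, so all other steps are valid in $T$. If the apex of $s$ was deleted, put it in front. If the apex of $s'$ was deleted, insert it before the last vertex; a final jump now lands on it. If the apex of $s'$ is the gate, then the jump discounted in the reduced cost can only be the last step, and we remove it by redirecting. Now apply Lemma~\ref{lem:close}(c).

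\head{Case 3.} \emph{Neither of the above.} By symmetry, we may assume that $bd$ belongs to no separating triangle, and that $d$ has degree three if some apex does. Let $u$ be the wing of $bd$ other than $c$. Contracting $d$ into $b$ gives a triangulation $T'$ in which $e$ and $f$ are still the apexes of $ab$ and $ac$. The only inner vertex whose degree changes is $u$, which loses one neighbour.

We want $e$ and $f$ to be gates in $T'$. Since $u\ne f$, this can only fail if $u=e$ and $e$ has degree four in $T$. Then $d$ does not have degree three, as $e$ is not adjacent to $c$. Moreover, the neighbours of $b$ are $a,e,d,c$, so $be$ belongs to no separating triangle. If $d$ has degree at least five, we exchange the roles of $d$ and $e$, and those of $a$ and $c$. If $d$ has degree four, the wing $w\ne b$ of $de$ is adjacent to $a$ and $c$, and the other $k-3$ inner vertices lie inside $acw$. We then follow $b,d,e,w$ and pass through $acw$ to $a$ by Corollary~\ref{cor:pair}, at a cost of at most $(k-4)/3$.

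So let $e$ and $f$ be gates in $T'$. The edge $bc$ also has a gate in $T'$. Take the inner vertex $x$ for which the triangle $bcx$ is largest. If $x$ had only one neighbour outside $bcx$, that neighbour would be adjacent to $b$ and $c$. It would therefore be $a$, which gives the contradiction $e=x=f$. With these three gates, Lemma~\ref{lem:six} for $T'$ gives a bound of at most $2(k-1)-2-3=2k-7$.

Let $L$ be a line from $s$ to $s'$ in $T'$. Call an inner edge $bw$ of $T'$ \emph{inherited} if $dw$ is an edge of $T$. A jump of $L$ over an edge that is not inherited is also a jump in $T$. It has the same ends, unless it is a last step into the face on $bc$, in which case it lands on $d$ instead of $b$. A jump over an inherited edge $bw\ne bu$ is a jump over $dw$ in $T$. There are three possibilities.
\begin{itemize}
\item $L$ jumps over an inherited edge. As in Lemma~\ref{lem:close}(b), turn $L$ into a tour of $T'$ between $a$ and $c$ that avoids $b$ and keeps these jumps. If it jumps over $bu$, replace this jump by three edges through $b$ and $d$. Otherwise, replace one jump over an inherited edge by two edges through $d$. We get a tour of $T$ with fewer jumps than $L$.
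\item $L$ jumps over no inherited edge, and $bc$ is $s$ or $s'$. Put $d$ in front of $L$ or before its last vertex, respectively. This gives a line of $T$ that jumps over the same edges, and we apply Lemma~\ref{lem:close}(a) or (b).
\item $L$ jumps over no inherited edge, and $bc$ is the third outer edge. Then $L$ is a route in $T$. The gate of $s'$ is its apex, so redirecting removes the discounted jump, if there is one. We finish with Lemma~\ref{lem:close}(c).\qedhere
\end{itemize}
\end{proof}

To close a tour, we use a standard form of Whitney's theorem. It is derived, for example, in the proof of Lemma~6 of~\cite{bose}.

\begin{lemma}[Whitney~\cite{whitney}]
\label{lem:whitney}
In $K_4$ and in every 4-connected triangulation, any two edges of a face lie on a common Hamiltonian cycle.
\end{lemma}

\begin{theorem}
\label{thm:ham}
Every triangulation on $n\ge8$ vertices can be made Hamiltonian by at most $\lfloor(n-8)/3\rfloor$ flips. These can be performed simultaneously or in any order.
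\end{theorem}
\begin{proof}
By Lemma~\ref{lem:whitney} we may assume that there is a separating triangle. Choose one, $abc$, that forms a triangulation $B$ without separating triangles together with one of its two sides. Embed the graph so that this side is the outside. There are at most $n-4$ vertices inside $abc$, so Lemma~\ref{lem:tour} gives a tour of $abc$ of cost at most $(n-8)/3$. Say that its ends are $a$ and $c$.

If the tour contains $b$, take a Hamiltonian cycle of $B$ through $ab$ and $bc$, and delete $b$. Otherwise, take one through $ac$, and delete this edge. The resulting path completes the tour to a closed route through all vertices, and Lemma~\ref{lem:flips} applies.
\end{proof}

\noindent Adding the $2n-10$ flips of Mori \etal~\cite{mori} gives the following.

\begin{corollary}
\label{cor:diam}
For $n\ge8$, every triangulation on $n$ vertices is at most $\lfloor(7n-38)/3\rfloor$ flips away from the canonical triangulation. The flip graph therefore has diameter at most $(14n-76)/3$.
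\end{corollary}

An \emph{arc diagram} is a plane drawing with all vertices on a line, in which each edge is a half-circle or a \emph{biarc}, made of two half-circles on opposite sides of the line. Cardinal \etal~\cite{cardinal} proved that a triangulation has an arc diagram with at most $j$ biarcs if a simultaneous flip of $j$ edges makes it Hamiltonian. They also proved that $(n-8)/3$ biarcs can be necessary. So the next bound, which improves their $\lfloor(n-3)/2\rfloor$, is optimal.

\begin{corollary}
Every planar graph on $n\ge8$ vertices has an arc diagram with at most $\lfloor(n-8)/3\rfloor$ biarcs.
\end{corollary}

We now turn to 4-connectivity. Say that a set of edges \emph{hits} a triangle if it contains one of its edges.

\begin{lemma}[Akitaya \etal~\cite{akitaya}]
\label{lem:hit}
If $j$ edges hit all separating triangles of a triangulation on $n\ge6$ vertices, then it can be made 4-connected by at most $j$ flips.
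\end{lemma}

\begin{theorem}
\label{thm:four}
For $n\ge6$, at most $\lfloor(3n-10)/5\rfloor$ flips are needed to make a triangulation on $n$ vertices 4-connected.
\end{theorem}
\begin{proof}
We claim that a separating triangle $D$ with $k$ vertices inside has one of the following two types.

\head{Type 1.} At most $3k/5$ edges hit $D$ and all separating triangles inside it.

\head{Type 2.} At most $3(k-1)/5$ edges hit all separating triangles inside $D$.

\smallskip
Let the block of $D$ have $m$ inner vertices. By induction, assign a type to each separating triangle among its inner faces, and let $t$ of them have Type~2. Their edge sets have total size at most $3(k-m-t)/5$. It remains to hit these $t$ faces and $D$ with at most $3(m+t)/5$ edges, or just the $t$ faces with at most $3(m+t-1)/5$ edges.

If $m=1$, any two faces of the block share an edge. For $t=0,1,2,3$ we use $0,1,1,2$ edges and obtain Type $2,1,2,1$, respectively. Otherwise $m\ge3$. If $t\le m$, we use $t\le3(m+t-1)/5$ edges and obtain Type~2. If $t>m$, we take a perfect matching in the dual of the block, which exists by Petersen's theorem. The corresponding $m+1\le3(m+t)/5$ edges hit all faces of the block, including $D$, and we obtain Type~1. This proves the claim.

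If the triangulation is not 4-connected, choose a separating triangle and an embedding as in the proof of Theorem~\ref{thm:ham}. Then $k\le n-4$, and at most $3(k-1)/5+1\le(3n-10)/5$ edges hit all separating triangles. Now apply Lemma~\ref{lem:hit}.
\end{proof}

\section{Lower bound}
\label{sec:lb}

The constructions in this section are those of~\cite{aichholzer,cardinal} and~\cite{bose}. We only adapt them to cover every $n$.

\begin{theorem}
The bound of Theorem~\ref{thm:ham} is attained for every $n\ge8$, and the bound of Theorem~\ref{thm:four} is attained for every $n\ge6$.
\end{theorem}
\begin{proof}
Let $i=\lfloor(n-8)/3\rfloor$. Take a triangulation on a set $U$ of $i+4$ vertices, and extend it to one on $n$ vertices with at least one new vertex in each of its $2i+4$ faces. Deleting $U$ leaves $2i+4$ components. A flip lowers this number by at most one, and in a Hamiltonian graph it is at most $|U|$. So at least $i$ flips are needed.

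For 4-connectivity, a separating triangle survives until one of its edges is flipped, so it suffices to find $\lfloor(3n-10)/5\rfloor$ edge-disjoint ones. For $n=5j$, Bose \etal~\cite{bose} construct a triangulation with $3j-2$ of them and with a vertex of degree three. (For $j=1$, take the only triangulation on five vertices.) Let $vxy$ be a face in which $v$ has degree three. Insert a vertex $p$ in $vxy$ and then a vertex $q$ in $vpx$. The triangle $vpx$ is separating and shares no edge with any separating triangle of the original graph. Since $q$ has degree three, we can repeat this. We get $3j-1$ edge-disjoint separating triangles for $n=5j+2$, and $3j$ for $n=5j+4$. For $n=5j+1$ and $n=5j+3$, insert a vertex in any face of the example for $n-1$.
\end{proof}

\section{Lemmas and proofs}
\label{sec:lemmas}

This section proves Lemma~\ref{lem:six}, so we assume that $k\ge1$. By the Four Colour Theorem~\cite{rsst}, we can properly colour the vertices with the elements of $\mathbb{Z}_2^2$. Colour each edge with the sum of the colours of its endpoints. Every triangle then has one edge of each non-zero colour.

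Fix an outer edge $s$. The edges with the colour of $s$ are \emph{diagonals}, and the others are \emph{links}. The vertices split into \emph{black} and \emph{white} ones, so that the links are exactly the edges between black and white. The two faces on an inner diagonal form a \emph{cell}. A cell is bounded by four links, and the wings of its diagonal, which we call the wings of the cell, are both black or both white. Every inner face lies in exactly one cell, except for the face on $s$.

A \emph{2-orientation} directs the inner links so that every inner vertex has out-degree two. A triangle with $j$ vertices inside has $2j+1$ faces and $3j$ edges inside. Of these edges, $j$ are diagonals and $2j$ are links. Hence, in every 2-orientation,
\begin{equation}
\label{eq:tail}
\text{a link inside a triangle has its tail inside that triangle.}
\end{equation}
In particular, no inner link leaves an outer vertex, and the outgoing links of an inner vertex belong to its block.

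An \emph{angle} is a pair $(v,F)$, where $F$ is an inner face and $v$ is a vertex of $F$. It is \emph{proper} if $v$ is an inner vertex with the same block as $F$. It is \emph{open} if it is proper and the edge of $F$ opposite $v$ is a diagonal. A proper angle is open for exactly one choice of $s$. An open angle lies between two links at $v$, and a chain of consecutive open angles at $v$ \emph{connects} all the links that bound them. A set $W$ of open angles \emph{separates} a 2-orientation if there is no vertex whose two outgoing links are connected by a chain of open angles that avoids $W$.

The next lemma bounds the cost of two lines in terms of a separating set. The one after it finds small separating sets.

\begin{lemma}
\label{lem:two}
Suppose that $W$ separates a 2-orientation $O$. Then there are two lines, from $s$ to each of the other outer edges, that jump only over diagonals. For every cell, the number of these lines that jump over its diagonal is at most the number of angles of $W$ in the cell.
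\end{lemma}
\begin{proof}
Choose a \emph{sign}, left or right. Traverse each link from black to white, and assign it to the face on that side. Every face has one link that is assigned to it, its \emph{entry}, and one that is not, its \emph{exit}. Changing the sign exchanges the two. The two entries of a cell are opposite edges of its boundary. Exactly one outer link $s'$ is the entry of an inner face, and the two signs give the two choices of $s'\ne s$.

\head{From a 2-orientation to a line.} The following construction is the equatorial line of~\cite{fhko,ffno}; we include a proof in our notation. Take any 2-orientation. In addition, direct $s'$ away from the endpoint that is a wing of its cell. In every cell, join the tails of the two entries by a step. If both tails are wings, this step is a jump over the diagonal. Otherwise it follows an edge.

Every inner vertex meets two steps, one for each outgoing link. The only exception is the apex of $s$, which meets one step, because one of its outgoing links is the entry of the face on $s$. The tail of $s'$ meets one step, and the other outer vertices meet none. So the steps form a line from $s$ to $s'$, provided that they contain no cycle.

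Suppose that $C$ is a cycle of $\ell\ge2$ steps, each drawn through the interior of its cell, and that $C$ encloses $r$ vertices. Around a vertex of $C$, each step comes directly after the corresponding outgoing link, in the same direction of rotation. Steps and outgoing links thus alternate, so exactly $2r+\ell$ links lie inside $C$. With $C$ they form a connected plane graph on $r+\ell$ vertices and $2r+2\ell$ edges, which has $r+\ell+1$ bounded faces. Of these, $\ell$ are parts of cells crossed by $C$, and $r+1$ are whole cells. The steps of these $r+1$ cells have all their ends among the $r$ enclosed vertices. This is impossible, as no vertex meets more than two steps.

\head{Adapting the orientation to the sign.} We modify $O$ by reversing the boundaries of some cells, the usual local move for such orientations~\cite{lattice}. Call an open angle \emph{live} if it is not in $W$. The live angles at a vertex chain its links into linearly ordered intervals, and each interval has at most one outgoing link of $O$. Order each interval so that every angle in it leads from the entry of its face to the exit. A live angle is \emph{loaded} if its interval has an outgoing link of $O$ at or before its entry. The exit of a loaded angle at $v$ is directed towards $v$ in $O$. No angle is loaded for both signs.

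Let $\mathcal C$ be the set of cells in which the angles at both wings are loaded. For $R\subseteq\mathcal C$, let $O_R$ arise from $O$ by reversing the exits of the cells in $R$, so that they now leave the wings. Let $\Phi(R)$ be the set of cells in $\mathcal C$ whose two entries leave their wings in $O_R$.

Write $R\preceq R'$ if $R'$ arises from $R$ by adding cells with black wings and removing cells with white wings. This order makes the subsets of $\mathcal C$ a finite lattice. If $R\preceq R'$, every link that differs between $O_R$ and $O_{R'}$ is directed from black to white in $O_{R'}$. Hence $\Phi(R)\preceq\Phi(R')$. By Tarski's fixed point theorem~\cite{tarski}, there is an $R$ with $\Phi(R)=R$.

Let $O'$ arise from $O_R$ by reversing the entries of the cells in $R$. For each such cell, reversing the exits raised the out-degree of both wings by one and lowered that of the other two vertices by one. Reversing the entries does the opposite. So $O'$ is a 2-orientation, and we use its line.

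\head{Counting jumps.} Suppose that this line jumps over the diagonal of a cell $Z$. Then both entries of $Z$ leave its wings in $O'$, so $Z\notin R$. They therefore also leave its wings in $O_R$, and $\Phi(R)=R$ gives $Z\notin\mathcal C$. Consider a live angle of $Z$ at a wing $v$. Its entry either leaves $v$ in $O$, or was reversed as the exit of a loaded angle at $v$. In both cases the angle is loaded. So every live angle of $Z$ is loaded.

If the angles at both wings are open, then at least one is in $W$, since $Z\notin\mathcal C$. If only one is in $W$, then the other is loaded for every sign that produces a jump in $Z$, so there is only one such sign. This is the required bound.

It remains to treat the case where the angle $(v,F)$ at one wing is not proper. Let $F=vpx$, with entry $vp$. If $v$ is an outer vertex, let $D$ be the outer triangle. Otherwise, $F$ lies inside a separating triangle $D$ that has $v$ as a vertex. Since $vp$ leaves $v$, it is an edge of $D$ by~\eqref{eq:tail}, and so $x$ lies inside $D$. The other wing $y$ is the tail of the entry $yx$, so it lies inside $D$ too. By~\eqref{eq:tail}, the exit $yp$ leaves $y$ in both $O$ and $O'$. Thus $yx$ and $yp$ belong to the block of $y$, and the angle between them is open. It is not loaded, because its exit leaves $y$ in $O$. Hence it is in $W$. For the other sign, the entry of $F$ is $vx$, which never leaves $v$ by~\eqref{eq:tail}. So only one of the two lines jumps in $Z$.
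\end{proof}

In the next lemma we regard a block as a triangulation on its own, with the edge colours it has in $T$. We only consider angles at its inner vertices.

\begin{lemma}
\label{lem:weights}
The angles of a block $B$ can be given non-negative weights $\omega$ such that:
\begin{enumerate}
\item[(a)] The weights in each inner face add up to $1$, except for at most one face where they add up to $3/2$.
\item[(b)] In a face with two outer vertices of $B$, the only angle has weight $1$. In a face with one outer vertex of $B$, both angles have weight $1/2$.
\item[(c)] For each of the three choices of diagonals and each set $A$ of angles opposite diagonals, there are a 2-orientation of $B$ and a set $W\subseteq A$ with $|W|\le\omega(A)$, such that no chain of angles in $A\setminus W$ connects the two outgoing links of a vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B=K_4$, give each angle weight 1, direct both inner links outwards, and take $W=A$. So let $B$ be 4-connected. In this proof, $abc$ is the outer face of $B$, and $d,e,f$ are the apexes of $bc,ab,ac$ in $B$. These apexes are distinct, and $d$ is the only inner vertex adjacent to both $b$ and $c$.

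\head{The weights.} The graph $B-bc$ has the outer face $abdc$, triangular inner faces and no separating triangle. Such a graph has a \emph{rectangular dual}~\cite{kk}. This is a dissection of a box into rectangles, no four of which meet at a point. The four sides of the box represent the outer vertices, the rectangles represent the inner vertices, and contacts represent edges. Let $a$, $b$ and $c$ be the top, left and right sides. Extend the box downwards, so that $d$ becomes a rectangle along the entire bottom side.

The two top corners of the box belong to $e$ and $f$, and the two bottom corners to $d$. Every other corner of a rectangle lies at a \emph{junction}. This is a point where two rectangles have a corner, and which is interior to a side of a third rectangle or of the box. We call this third vertex the \emph{tip}. The junctions correspond to the inner faces of $B$ other than $bcd$, $abe$ and $acf$.

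We may assume that, in the interior of the box, the top of $d$ is the only horizontal segment running from the left side to the right side. Suppose that $\sigma$ is another. Only $d$ has the full width of the box, so vertical segments end on $\sigma$ both from above and from below. Take consecutive junctions $p$ and $q$ on $\sigma$, the first of the former kind and the second of the latter. Stretch the part above $\sigma$ horizontally, moving $p$ onto $q$ and fixing all other junctions on $\sigma$. The two rectangles that touched along $pq$ now share only a corner. Move the part of $\sigma$ to the left of $q$ slightly up or down, so that they touch along a vertical segment. (This is the local move studied in~\cite{fusy}.) We get a rectangular dual with fewer segments of full width, and we repeat.

Give weight 1 to the angles in $bcd$, $abe$ and $acf$. At each junction, give weight $1/2$ to the two corners and weight 0 to the tip. At least two rectangles lie on top of $d$, so some junction has tip $d$. Raise the weight of one such angle at $d$ to $1/2$, and call it the \emph{extra angle}. Then (a) and (b) hold, and the angles at each inner vertex have total weight at least 2.

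\head{Reduction to a flow problem.} Fix the diagonals and $A$. Chains of angles in $A$ partition the links at an inner vertex into \emph{sectors}. Let $\omega(S)$ be the weight of the angles of $A$ within the sector $S$. Consider the network in which every inner link sends one unit of flow to the sectors containing it at its inner endpoints, each sector $S$ passes at most $1+\omega(S)$ units to its vertex, and each vertex absorbs at most two units. We show below that there is a feasible fractional flow.

This implies (c). Call a sector \emph{cyclic} if all angles at its vertex are in $A$. Drop the capacities of the sectors, and instead charge cost 1 per unit for the flow through a non-cyclic sector in excess of one unit. The cost of the fractional flow is at most the total weight of the non-cyclic sectors. By the integrality of minimum-cost flows, there is an integral flow that costs no more. There are twice as many inner links as inner vertices, so directing each link away from the vertex that absorbs its unit gives a 2-orientation. For each non-cyclic sector with two outgoing links, put one angle between them in $W$. For each cyclic sector, which has weight at least 2, put two angles in $W$ that separate its outgoing links. Then $|W|\le\omega(A)$.

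\head{An almost feasible flow.} Each inner face gives half a unit from each of its inner links to an endpoint of that link. The faces $bcd$, $abe$ and $acf$ give their halves to $d$, $e$ and $f$. Consider a junction $xyt$ with tip $t$. It gives the half of $xt$ to $x$ if $xt$ is a link, and the half of $yt$ to $y$ if $yt$ is a link. If $xy$ is a link, its half goes to the vertex among $x$ and $y$ that is joined to $t$ by the diagonal. Thus each corner at a junction brings exactly one half to its rectangle, and a tip gets nothing.

An angle of $A$ brings at most its weight to its sector. Apart from this, a sector can only receive one half on its first link and one on its last link, from the faces just outside it. So the capacities of the sectors are respected. If $bc$ is a diagonal, every inner vertex receives two units and we are done. Otherwise we may assume by symmetry that $ab$ is a diagonal. Then $e$ receives $5/2$ units, $d$ receives $3/2$ units, and every other inner vertex receives two.

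\head{Feasibility.} Suppose that there is no feasible flow. By the max-flow min-cut theorem, there are a set $Y$ of inner vertices and a set $\mathcal S$ of sectors at vertices not in $Y$ such that
\[
|E|>2|Y|+\sum_{S\in\mathcal S}\bigl(1+\omega(S)\bigr).
\]
Here $E$ is the set of inner links for which every inner endpoint is in $Y$ or has the link in a sector of $\mathcal S$. In the flow above, the amount received by $Y$ and $\mathcal S$ is at least $|E|$, and it exceeds the right-hand side by at most $1/2$. All these numbers are multiples of $1/2$, so both estimates are tight. This has three consequences.
\begin{enumerate}
\item[(i)] We have $e\in Y$ and $d\notin Y$, and no sector of $\mathcal S$ contains the extra angle.
\item[(ii)] Every half received by $Y$ or $\mathcal S$ comes from a link in $E$.
\item[(iii)] If a link lies in a sector of $\mathcal S$ at $v$, then each of its two faces either gives its half of this link to $v$, or has its angle at $v$ in $A$.
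\end{enumerate}
Call a corner at a junction \emph{marked} if the half it brings is received by $Y$ or $\mathcal S$. Call a side of a rectangle marked if the corners of that rectangle at both of its ends are marked.

We claim the following. \emph{If a junction has a marked corner and its tip $t$ is a rectangle, then $t\ne d$, and the side of $t$ through the junction is marked.}

Let the junction be $xyt$, and let the corner of $x$ be marked. Suppose that its half comes from $xy$. Then $xy\in E$ by (ii). So either $y\in Y$, or by (iii) both $xy$ and $yt$ lie in a sector of $\mathcal S$ at $y$. In both cases the corner of $y$ is marked, and its half comes from $yt$. By (ii), we may therefore assume that $xt\in E$. If $t\in Y$, the claim follows from (i). Otherwise, $xt$ lies in a sector $S\in\mathcal S$ at $t$. The junctions in the interior of this side of $t$ give nothing to $t$. Applying (iii) to them one after the other shows that all their angles at $t$ lie in $S$. If $t=d$, one of these is the extra angle, contradicting (i). Finally, (iii) shows that the corners of $t$ at both ends of the side bring their halves to $S$. This proves the claim.

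Now consider a maximal horizontal or vertical segment of the dissection that contains a marked side. There is a marked corner at each of its ends. Indeed, if the marked corner closest to an end were in the interior of the segment, the claim would give a closer one.

Since $e\in Y$, the right side of $e$ is marked. Among the maximal vertical segments that contain a marked side, take one whose lower end is lowest. The tip at this end is a rectangle $t$. By the claim, $t\ne d$ and the top side of $t$ is marked. The maximal horizontal segment through this side does not have full width, so the tip at one of its ends is a rectangle. By the claim, this rectangle has a marked vertical side that extends below the top of $t$. This contradicts the choice of the vertical segment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:six}]
Give each proper angle of $T$ the weight that Lemma~\ref{lem:weights} assigns to it in its block. We first select some angles that we will not have to pay for.

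Let $x$ be the chosen gate of an outer edge $s'$, and let $D$ be the triangle formed by $x$ and $s'$. It is an inner face of a block $B$, in which $s'$ is an outer edge with apex $x$. For each endpoint $p$ of $s'$, consider the face of $T$ on $px$ that lies outside $D$. Call its angle opposite $px$ the \emph{far angle} of $px$. Let $F_p$ be the face of $B$ on $px$ other than $D$. By Lemma~\ref{lem:weights}(b):
\begin{itemize}
\item if $F_p$ is a separating triangle, the far angle is proper and has weight 1, in the block inside $F_p$;
\item if $F_p$ is a face of $T$ and $B$ is 4-connected, the far angle is proper and has weight $1/2$, in $B$.
\end{itemize}
If $B=K_4$, at least one $F_p$ is separating, since $x$ has two neighbours outside $D$. If the gate has value 2, both are separating. So we can \emph{select} one or both far angles, such that their total weight is the value of the gate and the weight selected in each block is an integer. No angle is selected for two outer edges. Indeed, if two of them use the same edge $px$, their far angles lie on opposite sides of it.

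For each choice of $s$ and each block, apply Lemma~\ref{lem:weights}(c) to the set of open angles of $T$ in that block that are not selected. Taking the union over all blocks gives a 2-orientation of $T$ and a set $W_s$, which separates it together with the selected open angles. Consider a block that has $\varphi$ faces of $T$ among its inner faces, and selected weight $\gamma$. By Lemma~\ref{lem:weights}(a), it contributes at most $\varphi+\frac12-\gamma$ to $\sum_s|W_s|$. Its contribution is an integer, so it is at most $\varphi-\gamma$. As $T$ has $2k+1$ inner faces,
\begin{equation}
\label{eq:sum}
\sum_s|W_s|\le2k+1-g.
\end{equation}

For each $s$, take the two lines of Lemma~\ref{lem:two}. Only one edge from a gate to its outer edge can be a diagonal, so every jump over such an edge by the line to that outer edge is discounted. We claim that in each cell, the number of jumps that are not discounted is at most the number of angles of $W_s$. For a cell without selected angles, this is Lemma~\ref{lem:two}.

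So let a cell contain a selected far angle of $px$, with $x$, $s'$ and $D$ as above. Since $px$ is a diagonal, $s'\ne s$, and a jump over $px$ by the line to $s'$ is discounted. Let $y$ be the wing of $px$ on the side of $D$. If the angle at $y$ is selected as well, then a jump by the other line is also discounted. If $y$ is an endpoint of $s'$, then $D$ is the face on $s'$, and the other line does not jump into it. In the remaining case, $y$ lies inside $D$ and its angle is not selected. Both links of this angle leave $y$ by~\eqref{eq:tail}, so it is in $W_s$, and it pays for the other line. This proves the claim.

Finally, consider the angle at the apex of $s$ in the face on $s$. Both of its links are outgoing, and it is not selected, so it is in $W_s$. It lies in no cell. Hence the reduced costs of the two lines from $s$ add up to at most $|W_s|-1$. By~\eqref{eq:sum}, those of all six lines add up to at most $2k-2-g$.
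\end{proof}

\section{Conclusions and future work}
\label{sec:conc}

In the worst case, it takes exactly $\lfloor(n-8)/3\rfloor$ flips to make a triangulation Hamiltonian, and exactly $\lfloor(3n-10)/5\rfloor$ flips to make it 4-connected. By Corollary~\ref{cor:diam} and Frati's example~\cite{frati}, the largest distance to the canonical triangulation lies between $7n/3-34$ and $(7n-38)/3$.

We have not determined the diameter of the flip graph, which now lies between $7n/3-34$ and $(14n-76)/3$. Flip sequences that pass through the canonical triangulation can improve the upper bound by at most an additive constant. A better leading term will need intermediate triangulations of another kind, perhaps ones that depend on both inputs.

It would also be interesting to know whether Theorem~\ref{thm:ham} has a proof without the Four Colour Theorem, and whether the flips can be found in linear time.

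\end{document}
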